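# Firing windows of complex neuronal networks stimulated at a single neuron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of electrically coupled Morris–Lecar neurons to a direct current injected into one of them is analysed on an arbitrary connected network. Earlier simulations showed a bounded firing region that breaks apart at weak coupling. Here it is proved that the response is governed by each neuron's *share* of the current, which is given by a resolvent of the network Laplacian. At every coupling strength the shares locate all membrane potentials to within a fixed interval, and they give explicit bounds on the firing and depolarization-block thresholds. At weak and at strong coupling, the firing region is shown to be the set of currents for which some share would make an isolated neuron fire, up to arbitrarily thin margins. Outside it, every solution comes to rest. The weak-coupling statement is uniform in the current and in the network size. The number of firing windows is obtained from the numbers of shortest paths leaving the stimulated neuron, and it is unbounded even at a fixed coupling strength.

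## I. Introduction

A neuron driven by a growing direct current typically starts to fire at one threshold and falls into depolarization block at a second [1]. Experiments in which one stimulated cell alters the state of a whole circuit [2,3] raise the question of what replaces these thresholds in a network. Chen *et al.* [4] studied this question numerically for Morris–Lecar networks of 5 and 50 neurons. They found a bounded firing region, cut at weak coupling by resting "tongues", together with an "overflowing" region at large currents. They interpreted the tongues as gaps between the *effective stimuli*, the total currents that the neurons receive. These stimuli depend on the unknown solution, however, and were measured in the simulations. The thresholds and the number of tongues therefore remained unpredicted.

Related theory covers parts of the picture. For strongly coupled stars and trees, Kromer, Khaledi-Nasab and co-workers approximated the network by one element with a rescaled current and derived the limiting firing threshold [5]. Reduction to a mean at strong diffusion is classical [6], and boundedness and synchronization of coupled Morris–Lecar neurons were treated by semi-passivity in Ref. [7]. At weak coupling, estimates independent of the network size are known for bistable units [8]. The passage of single spikes through gap junctions was analysed in Refs. [9]. These works do not determine the tongues. The obstacle is that the tongues lie at currents that diverge as the coupling vanishes, so the coupling currents are not small there.

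In the present work this obstacle is removed by an exact change of variables. Our main finding is that a network stimulated at one neuron is equivalent to one in which *every* neuron receives a known constant current, and in which the coupling acts only on uniformly bounded deviations. This yields the firing region for all topologies at weak and strong coupling, with global convergence in the tongues. It also shows that overflow cannot occur. All results are analytical.

## II. Model

We place $N$ neurons on a connected undirected graph with Laplacian $L$, degrees $k_i$ and maximal degree $k_{\max}$. The smallest positive eigenvalue of $L$ is $\lambda_2$. A current $I\ge0$ enters neuron $s$, and the coupling strength is $\varepsilon>0$:

$$
C\dot V_i=-J(V_i,n_i)+I^e_i,\qquad \dot n_i=r(V_i)[n_\infty(V_i)-n_i],\qquad I^e_i=I\delta_{is}-\varepsilon(LV)_i. \tag{1}
$$

Here $0\le n_i\le1$, and $I_i^e$ is the effective stimulus of Ref. [4]. We use the Morris–Lecar model [10] with the parameters and units (mV, ms, pA) of that paper: $C=20$, $r(V)=0.04\cosh[(V-2)/60]$, and

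$$
\begin{gathered}
J(V,n)=4.4\,m_\infty(V)(V-120)+8n(V+84)+2(V+60),\\
m_\infty=[1+e^{-(V+1.2)/9}]^{-1},\qquad n_\infty=[1+e^{-(V-2)/15}]^{-1}.
\end{gathered} \tag{2}
$$

The sum of the maximal conductances is $g=14.4$.

An isolated neuron with constant current $u\ge0$ obeys a planar equation $\dot\xi=G_u(\xi)$, with $\xi=(V,n)$. It has one equilibrium (Sec. IV). We distinguish three sets of currents:

- $u\in R$ if the equilibrium is linearly stable and attracts every orbit. We write $P=[0,\infty)\setminus R$.
- $u\in F$ if some nonempty compact asymptotically stable set, such as a stable limit cycle, does not contain the equilibrium.
- $u\in U$ if both eigenvalues at the equilibrium have positive real part.

We shall prove that $U$ is open and nonempty, and that

$$
U\subset F\subset P\subset(34,2000). \tag{3}
$$

The standard, numerically computed bifurcation diagram [1] is more precise. It has Hopf points at the ends of $U\approx(93.9,212.0)$ and gives

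$$
F=(I_-,I_+),\qquad P=[I_-,I_+], \tag{S}
$$

where $I_-\approx88.3$ and $I_+\approx217$ are folds of limit cycles. None of the theorems assumes (S). It is used only in Corollary 2 and in numerical illustrations.

For $\delta>0$, let $F_\delta=\{u:(u-\delta,u+\delta)\subset F\}$ and $R_\delta=\{u\ge0:\operatorname{dist}(u,P)\ge\delta\}$. The *amplitude* of neuron $i$ along a solution is $\limsup_{t\to\infty}V_i-\liminf_{t\to\infty}V_i$. The network is *resting* if all its solutions converge to one equilibrium. The question to be answered is: *given the graph and the isolated neuron, at which currents does the network fire, and into how many windows do these currents fall?*

## III. Analytical results

Define the *shares* $u_i$ by

$$
p(\varepsilon)=g\,(g+\varepsilon L)^{-1}e_s,\qquad u_i=Ip_i, \tag{4}
$$

where $e_s$ is the unit vector at $s$. The matrix in Eq. (4) is the doubly stochastic forest-accessibility matrix of Chebotarev and Shamis [11]. The $p_i$ are positive and sum to one, and the largest is $p_s$. Write $p_{\min}$ for the smallest. With $b=u/g$, define the rectangle

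$$
Q(u)=[\,b-84,\;b+120\,]\times[\,n_\infty(b-84),\;1\,]. \tag{5}
$$

We begin with what holds at every coupling strength.

**Theorem 1.** *For every network and all $I,\varepsilon$, there is a unique equilibrium, and the following hold.*

*(a) The set $Q=\prod_iQ(u_i)$ is forward invariant, and every solution enters it. In $Q$,*

$$
|I_i^e-u_i|\le204\,\varepsilon k_i. \tag{6}
$$

*(b) If $Ip_{\min}\ge2000$, the network is resting.*

*(c) If $Ip_s\le33$ and all $V_i(0)\le-59$, as at the unstimulated equilibrium, then no potential ever exceeds $-33$.*

*(d) If $\varepsilon'>\varepsilon$, then $p(\varepsilon')=Sp(\varepsilon)$ for a doubly stochastic matrix $S$. Hence $p_s$ is nonincreasing and $p_{\min}$ is nondecreasing in $\varepsilon$.*

Sustained spiking evoked from rest is thus confined to $33/p_s<I<2000/p_{\min}$. The two trends observed in Ref. [4] also become exact for the shares: they grow linearly with $I$, and they are averaged as $\varepsilon$ grows.

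We next turn to weak coupling.

**Theorem 2.** *For all $\delta,\eta>0$ there are $a=a(\delta)>0$ and $c=c(\delta,\eta)>0$, independent of the network, of $s$ and of $I$, with the following properties.*

*(a) On a nonempty open set of initial conditions, every neuron with $\varepsilon k_i\le c$ and $u_i\in F_\delta$ has amplitude at least $a$.*

*(b) Along every solution, a neuron with $\varepsilon k_i\le c$ and $u_i\in R_\delta$ has amplitude at most $\eta$.*

*(c) The network is resting if each neuron either has $u_i\ge2000$, or has $\varepsilon k_i\le c$ and $u_i\in R_\delta$.*

The conditions are imposed neuron by neuron, so hubs of any degree are allowed once they are blocked. If the attractors defining $F$ are stable cycles, $a$ can be any number below their least amplitude. We call $I$ a *firing current* if some neuron has amplitude at least $a$ on a nonempty open set of initial conditions.

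Firing can coexist with stable rest, as it does for one neuron near $I_\pm$. In the Hopf range more can be said.

**Proposition.** *Let $K\subset U$ be compact and $\eta>0$. There are $a'(K)>0$ and $c''(K,\eta)>0$ such that, if $u_i\in K$ and $\varepsilon k_i\le c''$, then along every solution neuron $i$ either has amplitude at least $a'$ or eventually stays within $\eta$ of the repelling equilibrium of $G_{u_i}$. Moreover, on a given network and for small enough $\varepsilon$, the network equilibrium is unstable whenever some $u_i\in K$, and it attracts only a set of measure zero.*

The same rule holds at strong coupling, where $p_i\to1/N$. The following theorem makes the approximation of Ref. [5] rigorous for this model on all graphs, and it includes the block threshold.

**Theorem 3.** *For each $\delta>0$ there are $a,c'>0$, independent of the network, such that the following holds when $\theta=N/(\varepsilon\lambda_2)\le c'$. If $I/N\in F_\delta$, all neurons have amplitude at least $a$ on a nonempty open set of initial conditions. If $I/N\in R_\delta$, the network is resting.*

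Finally we count the windows. Let $d_i$ be the distance from $s$ to $i$, let $D=\max_id_i$, and let $\sigma_i$ be the number of shortest paths from $s$ to $i$. The neurons with $d_i=d$ form *shell* $d$.

**Corollary 1.** *There is a universal $c_0>0$ with the following properties. If $\varepsilon k_{\max}\le c_0$ and $\varepsilon k_{\max}^{\,\ell}\le0.2$ for an integer $1\le\ell\le D$, then there are $\ell+1$ firing currents separated from one another by resting currents. A chain of $N$ neurons stimulated at one end has $N$ such currents, for every $N$ and every $\varepsilon\le c_0/2$.*

**Corollary 2.** *Assume (S), let $\delta$ be small, and put $\rho=I_+/I_-\approx2.46$. If $\varepsilon k_{\max}\le c$, then*

$$
\bigcup_i\Big[\tfrac{I_-+\delta}{p_i},\tfrac{I_+-\delta}{p_i}\Big]\subset\{\text{firing currents}\}\subset\{\text{non-resting currents}\}\subset\bigcup_i\Big(\tfrac{I_--\delta}{p_i},\tfrac{I_++\delta}{p_i}\Big). \tag{7}
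$$

*Now fix the network. List the distinct values of $\sigma_i$ in shell $d$ in increasing order, and let $\gamma_d$ count the ratios of consecutive values that exceed $\rho$. Suppose no such ratio equals $\rho$. For small $\delta$, and then small $\varepsilon$, both unions in Eq. (7) have exactly*

$$
W=D+1+\sum_{d=0}^{D}\gamma_d \tag{8}
$$

*components, nested one to one. As $\varepsilon\to0$, a window formed by the path counts from $\sigma'$ to $\sigma''$ in shell $d$ has edges*

$$
\frac{I_-}{\sigma''}\Big(\frac g\varepsilon\Big)^d[1+o(1)]\quad\text{and}\quad\frac{I_+}{\sigma'}\Big(\frac g\varepsilon\Big)^d[1+o(1)].
$$

In particular $D+1\le W\le N$, and $W=2$ exactly when $s$ is adjacent to all other neurons.

## IV. Mechanism analysis

Why should a linear quantity control a spiking network? A strongly depolarized neuron has all its channels open and behaves as a conductance $g$. Only such neurons have large potentials, so the large coupling currents are those of a resistor network. We first collect some properties of one neuron, and then make this argument exact.

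### The isolated neuron

Put $f(V)=J(V,n_\infty(V))$. Then $\partial_VJ=8n+2-\alpha$ and $f'=\beta-\alpha$, where

$$
\alpha=4.4\,m_\infty\Big[(1-m_\infty)\tfrac{120-V}{9}-1\Big],\qquad
\beta=2+8n_\infty\Big[1+(1-n_\infty)\tfrac{V+84}{15}\Big].
$$

Differentiating gives

$$
\alpha'=4.4\,m_\infty'\Big[(1-2m_\infty)\tfrac{120-V}{9}-2\Big],\qquad
\beta'=8n_\infty'\Big[2+(1-2n_\infty)\tfrac{V+84}{15}\Big].
$$

Thus $\alpha$ increases for $V\le-7$. The function $\beta$ increases on $[-84,2]$, and its derivative changes sign only once beyond that interval. Substitution gives:

| $V$ | $-33$ | $-24$ | $-19$ | $-15$ | $-12$ | $-9$ | $-7$ |
|---|---|---|---|---|---|---|---|
| $\alpha\le$ | 1.94 | 4.48 | 6.73 | 8.86 | 10.47 | 11.84 | 12.51 |
| $\beta\ge$ | 4.89 | 7.28 | 9.08 | 10.72 | 12.03 | 13.36 | 14.2 |

We have $\beta(-84)>2$, and each $\beta$ in the table exceeds the next $\alpha$. Hence $f'>0$ on $[-84,-7]$. On $[-7,20]$,

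$$
\alpha\le\max_m4.4\,m\big[\tfrac{127}{9}(1-m)-1\big]<13.5,\qquad \beta\ge\min\{\beta(-7),\beta(20)\}\ge14.2 .
$$

For $V\ge20$ we have $\alpha<0$. Therefore $f'>0$ on $[-84,\infty)$. Since $f\le-48$ for $V\le-84$ and $f\to\infty$, each $u\ge0$ has exactly one equilibrium. Its Jacobian has determinant $rf'/C>0$ and trace $-\partial_VJ/C-r$.

At $V=2$, the equilibrium for $u=f(2)\approx162.7$, the trace is about $0.23$. So the open set $U$ is nonempty. For $u\in U$, take a large rectangle $[-84,V_1]\times[0,1]$ and remove a small ellipse around the equilibrium, across which the flow points outward. The result is a trapping region. Its attractor attracts every orbit except the equilibrium, so $U\subset F$. Clearly $F\subset P$.

Let $u\le34$. Since $J(-33,n)\ge J(-33,0)>34.8$, the region $V<-33$ is forward invariant and contains the equilibrium. There $\alpha<2$, so the divergence is negative and the equilibrium is a sink. A periodic orbit would enclose the equilibrium and hence lie entirely in this region, contrary to Bendixson's criterion. Orbits are bounded, so the Poincaré–Bendixson theorem gives $[0,34]\subset R$. The remaining part of Eq. (3) is Theorem 1(b) for $N=1$, since the trace is negative for $V\ge20$.

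### Proof of Theorem 1

*(a)* Set $b_i=u_i/g$ and $z_i=V_i-b_i$. Equation (4) says that $Ie_s-\varepsilon Lb=u$. Therefore

$$
C\dot z_i=u_i-J(b_i+z_i,n_i)+\varepsilon\sum_{j\sim i}(z_j-z_i), \tag{9}
$$

where $j\sim i$ runs over the neighbours of $i$. The sum is nonnegative at a minimum of $z$ and nonpositive at a maximum. We can thus use the method of invariant rectangles [12]. Solutions exist for all $t\ge0$, because $J$ grows at most linearly in $V$.

For $V\ge-84$ we have $J\le g(V+84)-48$, and for $V<-84$ we have $J\le-48$. Hence $u_i-J\ge33$ whenever $z_i\le-83$. It follows that $\min_iz_i$ reaches $-83$ in finite time and does not fall below it afterwards. Since $r\ge0.04$, each $n_i$ then rises above $\underline n=n_\infty(b_i-84)$ in finite time and stays there.

For $V\ge120$, $J$ increases in both arguments. Suppose $z_i\ge120$ and $n_i\ge\underline n$, and write $b=b_i$. Using $\underline n/(1-\underline n)=e^{(b-86)/15}$, we find

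$$
\begin{aligned}
J-u_i&\ge J(b+120,\underline n)-gb\\
&=360-4.4\,b\,[1-m_\infty(b+120)]-(1-\underline n)\big[8b-1632\,e^{(b-86)/15}\big].
\end{aligned}
$$

The middle term is less than 1 in magnitude. The last bracket has maximum $568-120\ln13.6<255$. Thus $J-u_i>100$, and $\max_iz_i$ falls to 120 in finite time. The same inequalities show that $Q$ is forward invariant. Equation (6) follows from $I_i^e-u_i=\varepsilon\sum_{j\sim i}(z_j-z_i)$.

The compact convex invariant set $Q$ contains an equilibrium $(V^*,n^*)$, by Brouwer's theorem. Suppose there were two, and consider a neuron at which the difference of their potentials has a positive maximum. The difference of the values of $f$ there is positive, whereas the difference of the coupling currents is nonpositive. This is a contradiction.

*(b)* For a solution in $Q$, put

$$
x_i=V_i-V_i^*,\quad y_i=n_i-n_i^*,\quad X_i=\limsup_{t\to\infty}|x_i|,\quad X=\max_iX_i .
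$$

By the mean value theorem,

$$
C\dot x_i=-(\mu_i+\varepsilon k_i)x_i-8(V_i^*+84)y_i+\varepsilon\sum_{j\sim i}x_j,\qquad \dot y_i=r(V_i)(\nu_ix_i-y_i).
$$

Here $\mu_i(t)$ and $\nu_i(t)$ are averages of $\partial_VJ(\cdot,n_i)$ and $n_\infty'$ between $V_i^*$ and $V_i$.

If $u_i\ge2000$, then $b_i\ge138$. Throughout $Q(u_i)$ we then have $V\ge54$ and $n\ge0.96$, so $\mu_i\ge9$. Also,

$$
8(V_i^*+84)\nu_i\le\tfrac8{15}(b_i+204)\,e^{-(b_i-86)/15}<6 .
$$

The $y$ equation gives $8(V_i^*+84)\limsup|y_i|\le6X_i$. The $x$ equation then gives $(9+\varepsilon k_i)X_i\le6X_i+\varepsilon k_iX$, that is,

$$
X_i\le\frac{\varepsilon k_i}{3+\varepsilon k_i}\,X\qquad(u_i\ge2000). \tag{10}
$$

If this holds for every $i$, then $X=0$, and the $y_i$ tend to zero as well.

*(d)* Take $S=(g+\varepsilon L)(g+\varepsilon'L)^{-1}$. It equals $\frac{\varepsilon}{\varepsilon'}\mathbb 1+(1-\frac{\varepsilon}{\varepsilon'})\,g(g+\varepsilon'L)^{-1}$, which is doubly stochastic.

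*(c)* The function $J(V,0)$ is concave on $[-59,-33]$, with $J(-59,0)>0.7$ and $J(-33,0)>34.8$. Hence $J(V,n)\ge J(V,0)>1.3(V+59)$ on this interval. In particular, the unstimulated equilibrium lies below $-59$. Put

$$
\hat V_i=-59+I\big[(1.3+\varepsilon L)^{-1}e_s\big]_i=-59+\frac{I}{1.3}\,p_i\Big(\frac{g\varepsilon}{1.3}\Big).
$$

By (d), $-59\le\hat V_i\le-33$. If $V_j\le\hat V_j$ for all $j$, with equality at $i$, then $C\dot V_i\le-J(\hat V_i,0)+1.3(\hat V_i+59)<0$. The barrier $\hat V$ is therefore never crossed. ∎

### Small persistent inputs

We need a form of the classical principle of total stability [13].

**Lemma.** *Let $\mathcal A$ be a compact asymptotically stable set of $G_{u_0}$, let $K$ be a compact subset of its basin, and let $\eta>0$. There is $\kappa>0$ such that every curve with $\xi(0)\in K$ and $|\dot\xi-G_{u_0}(\xi)|\le\kappa$ for $t\ge0$ eventually stays within $\eta$ of $\mathcal A$. If $\mathcal A$ does not contain the equilibrium, the amplitudes of its periodic orbits have a positive infimum $a_0$. Given $a<a_0$, one can then choose $\kappa$ so that the curve has amplitude at least $a$.*

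*Proof.* Shrink $\eta$ and enlarge $K$ so that $K$ contains the closed $\eta$-neighbourhood of $\mathcal A$. Choose $T$ such that all orbits from $K$ stay within $\eta/2$ of $\mathcal A$ after time $T$. By Gronwall's inequality, for small $\kappa$ a perturbed curve follows the orbit with the same initial point to within $\eta/2$ for a time $2T$. It is therefore within $\eta$ of $\mathcal A$ on $[T,2T]$. Restarting at times $T,2T,\dots$ proves the first claim.

Now suppose $\mathcal A$ does not contain the equilibrium. Each orbit from $K$ tends to a periodic orbit in $\mathcal A$, by Poincaré–Bendixson. These periodic orbits surround the equilibrium at a distance bounded below, so $a_0>0$. By compactness there is $T'$ such that every orbit from $K$ has a voltage range above $(a+a_0)/2$ during $[0,T']$. For small $\kappa$, Gronwall's inequality gives the perturbed curve a range of at least $a$ in every late time interval of length $T'$. ∎

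### Proof of Theorem 2

In $Q$, Eq. (6) gives

$$
|\dot\xi_i-G_{u_0}(\xi_i)|\le\big(|u_i-u_0|+204\,\varepsilon k_i\big)/C, \tag{11}
$$

whatever the other neurons do. We obtain constants valid for $u_i$ in a neighbourhood of each $u_0$. Finitely many such neighbourhoods cover the compact sets $F_\delta$ and $R_\delta\cap[0,2000]$, so the final constants do not depend on the network.

*(a)* Let $u_0\in F_\delta$, with attractor $\mathcal A$. The basin of $\mathcal A$ is open and meets $Q(u_0)$. It therefore contains a closed disc $K$ that lies in the interior of $Q(u)$ for all $u$ near $u_0$. Start each neuron covered by the statement in the interior of such a disc, and every other neuron in the interior of its rectangle. The solution stays in $Q$, so Eq. (11) and the Lemma apply.

*(b)* For $u_i\ge2000$, use Eq. (10) with $X\le204$. Otherwise apply the Lemma to the equilibrium $\xi^0$ of a nearby $u_0\in R_\delta$, taking for $K$ a rectangle that contains all $Q(u)$ with $u$ near $u_0$.

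*(c)* Consider a neuron with $u_i<2000$, with $u_0$ and $\xi^0$ as in (b). Let $B$ be the Jacobian at $\xi^0$, and put $M=\int_0^\infty\|e^{tB}\|\,dt$. Choose a disc about $\xi^0$ on which the Jacobian differs from $B$ by at most $1/(2M)$. For small $c$, the Lemma puts $\xi_i(t)$ in this disc for large $t$. It also puts $\xi_i^*$ there, since the network equilibrium is itself a solution. Thus $\zeta_i=(x_i,y_i)$ satisfies

$$
\dot\zeta_i=B\zeta_i+E_i(t)\zeta_i-\frac{\varepsilon}{C}\big((Lx)_i,0\big), \tag{12}
$$

with $\|E_i\|\le1/(2M)$. For $Z_i=\limsup|\zeta_i|$, variation of constants gives

$$
Z_i\le\tfrac12Z_i+2M\varepsilon k_iX/C .
$$

If $c\le C/(8M)$, then $X_i\le Z_i\le X/2$. Together with Eq. (10), this shows that $X>0$ would imply $X_i<X$ for every $i$. So $X=0$, and the gating variables converge as well. ∎

### Proof of the Proposition

For the first claim, let $u_0\in K$ and use the attractor of the trapping region constructed above. Apply the Lemma to a large rectangle with the open $\eta/2$-disc about the equilibrium removed. By Eq. (11), a neuron that is ever outside this disc, once the solution is in $Q$, has amplitude at least $a'$. A finite cover of $K$ completes the argument.

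For the second claim, suppose it fails along a sequence $\varepsilon\to0$ with $u_i\in K$. Pass to a subsequence along which every $u_j$ converges in $[0,\infty]$. By Theorem 1(a), $V_j^*$ tends to the corresponding isolated equilibrium potential, or to $\infty$. In $\operatorname{Re}\lambda>0$, the eigenvalues are the zeros of $\det[\operatorname{diag}Y_j(\lambda)+\varepsilon L]$, where

$$
Y_j(\lambda)=C\lambda+\partial_VJ+8(V_j^*+84)\,n_\infty'\,\frac{r}{\lambda+r},
$$

with all coefficients evaluated at $\xi_j^*$. Each $Y_j$ converges locally uniformly, with limit $C\lambda+g$ if $u_j\to\infty$. The determinant therefore converges to a product that is not identically zero and that vanishes at the unstable eigenvalues of neuron $i$. Hurwitz's theorem gives an unstable network eigenvalue, a contradiction. The centre-stable manifold theorem then shows that the equilibrium attracts only a null set. ∎

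### Proof of Theorem 3

Since $\|p-\mathbf 1/N\|_2\le g/(g+\varepsilon\lambda_2)$, we have $|Np_i-1|\le g\theta$. Take $g\theta\le1/2$. If $I/N\ge4000$, Theorem 1(b) applies. Otherwise all $Q(u_i)$ lie in one fixed rectangle. Below, a bar denotes the network mean, $\perp$ denotes the deviation from it, and $M$ denotes constants independent of the network.

In $Q$,

$$
C\frac{d}{dt}\|V_\perp\|_2\le-\varepsilon\lambda_2\|V_\perp\|_2+MN,\qquad
\frac{d}{dt}|n_i-n_j|\le-0.04|n_i-n_j|+M|V_i-V_j| .
$$

Hence $\max_i|\xi_i-\bar\xi|\le M\theta$ eventually. This holds for all $t\ge0$ if the solution starts in $Q$ close enough to a synchronous state. The coupling cancels in the mean, so

$$
|\dot{\bar\xi}-G_{I/N}(\bar\xi)|\le M\theta .
$$

Suppose $I/N$ is near $u_0\in F_\delta$. Start all neurons near the centre of the disc used for Theorem 2(a), which lies in every $Q(u_i)$ when $\theta$ is small. The Lemma gives $\bar V$ an amplitude bounded below. The amplitude of each $V_i$ differs from it by at most $2M\theta$.

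Suppose instead that $I/N$ is near $u_0\in R_\delta$. The Lemma eventually puts all $\xi_i(t)$ and $\xi_i^*$ in a prescribed disc about $\xi^0$. Equation (12) then holds with $\|E_i\|\le h$, where $h$ is as small as we wish. Let $Z=\limsup\max_i|\zeta_i|$, and let $M$ depend on $u_0$. We obtain three estimates.

- Averaging Eq. (12) gives $\limsup|\bar\zeta|\le MhZ$.
- Its first component gives $\limsup\|x_\perp\|_2\le M\sqrt N\,Z/(\varepsilon\lambda_2)\le M\theta Z$.
- Its second component, with $B_{22}=-r<0$, then gives $\limsup|y_i-\bar y|\le M(\theta+h)Z$.

Thus $Z\le M(\theta+h)Z$, and $Z=0$ for small $h$ and $\theta$. Finite covers of $F_\delta$ and $R_\delta\cap[0,4000]$ make the constants uniform. ∎

### Proof of the corollaries

Put $q=\varepsilon k_{\max}/(g+\varepsilon k_{\max})$ and $\Pi=\mathbb 1-L/k_{\max}$, a stochastic matrix. Then $p=(1-q)\sum_{l\ge0}q^l\Pi^le_s$. The entry $(\Pi^l)_{is}$ vanishes for $l<d_i$ and equals $\sigma_ik_{\max}^{-d_i}$ for $l=d_i$. Consequently,

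$$
(1-q)\,\sigma_i\,(q/k_{\max})^{d_i}\le p_i\le q^{d_i},\qquad p_i=\sigma_i(\varepsilon/g)^{d_i}[1+O(\varepsilon)], \tag{13}
$$

the last relation being for a fixed network.

For Corollary 1, choose $\delta\le1$ such that $F_\delta$ contains a point $u^\circ$, and put $c_0=\min\{c(\delta,1),0.4\}$. Every $u^\circ/p_i$ is a firing current, by Theorem 2(a). Suppose the neurons split into two groups, with each share in the first at least 61 times each share in the second. Choose $I$ so that the smallest share in the first group is 2000. The shares in the second group are then below 33, so the network is resting by Eq. (3) and Theorem 2(c). This resting current separates the firing currents $u^\circ/p_i$ of the two groups.

By Eq. (13), the ratio between any share with $d_i\le d$ and any share with $d_i>d$ is at least $g/(\varepsilon k_{\max}^{d+1})$. This exceeds 61 for $d<\ell$, which proves the first claim. On a chain, sum the equations $(g+\varepsilon L)p=ge_s$ over the neurons from the $j$th to the far end. This gives $\varepsilon(p_{j-1}-p_j)=g\sum_{l\ge j}p_l$, so $p_{j-1}/p_j\ge1+g/\varepsilon>61$. This proves the second claim.

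For Corollary 2, Eq. (7) is Theorem 2(a,c) under (S). Order the $p_i$ by size. In the left and right unions, consecutive intervals separate when the ratio of their shares passes $(I_+-\delta)/(I_-+\delta)$ and $(I_++\delta)/(I_--\delta)$, respectively. Both thresholds tend to $\rho$ as $\delta\to0$. By Eq. (13), the ratio diverges at each of the $D$ changes of shell, and within a shell it tends to the ratio of path counts. This gives Eq. (8). The edges follow from Eq. (13), since $\delta$ can be taken to zero with $\varepsilon$. ∎

## V. Discussions and conclusion

The results cover all the network structures simulated in Ref. [4]. Its five-neuron example is a tree with $D=2$, for which Eq. (8) gives the three subregions seen there. In its scale-free and random networks the stimulated neuron is not adjacent to all others, so at least three windows appear as $\varepsilon\to0$, although the reported diagrams show two branches. For $N=50$, Theorem 3 and (S) give a limiting window from about 4.4 to 10.9 nA. This is consistent with the interval from 4.04 to 18.0 nA reported at $\varepsilon=12$ and with its narrowing at larger $\varepsilon$.

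Tongues can also open inside a shell. Let $s$ have three neighbours, and add two outer neurons, one joined to all three neighbours and the other to just one. Their path counts are 3 and 1. Since $3>\rho$, we get $W=4$ although $D=2$.

Theorem 1(a) shows that the overflowing region of Ref. [4] is not a property of the equations. Stiffness is a likely cause. With the time step of 0.01 ms used there, the fourth-order Runge–Kutta scheme is unstable for the gating equation once $V$ exceeds about 575 mV. Theorem 1(a) forces such potentials when $Ip_s>9.5$ nA, that is, at large current and weak coupling.

Several limits of the analysis should be noted. The constants in Theorem 1 are explicit, but $c$, $c'$ and $c''$ come from compactness, and we do not claim that the couplings simulated in Ref. [4] fall within them. At intermediate coupling we obtain only the bounds of Theorem 1. The count in Eq. (8) leaves unresolved any structure inside the margins at the window edges, whose relative width tends to zero. The value of $\rho$ rests on the single-neuron diagram (S).

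To summarize, a current injected into one neuron is divided among all neurons in the proportions $g(g+\varepsilon L)^{-1}e_s$. These shares bound the firing region at every coupling strength and determine it at weak and strong coupling. As the current rises in a weakly coupled network, successive groups of neurons fire and then block, in an order fixed by their distance from the stimulus and by their numbers of shortest paths to it.
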